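\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{\overline{conv}}
\DeclareMathOperator{\SCD}{SCD}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

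\begin{document}

\title[Unconditional bases and SCD spaces]{Which Banach spaces with an unconditional basis are slicely countably determined?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\~oo and Perreau found a Banach space with an unconditional basis which is not slicely countably determined (SCD). We characterize all such spaces: they are those containing an unconditional basic sequence which behaves like the basis of $c_0$ along one tree and like the basis of $\ell_1$ along a second, transversal tree. In particular, a space with an unconditional basis is SCD if and only if the closed span of its biorthogonal functionals is SCD. For arbitrary separable spaces, we show that being SCD is equivalent to the absence of Daugavet sets in every equivalent norm, and to the existence of a countable $\pi$-base for the weak topology of every bounded set. We also prove that if $X$ has a $K$-unconditional basis, then every point of $\max\{2-K,0\}B_X$ is an SCD point of $B_X$, and that for every $K$ there may be no others. Finally, we construct SCD unit balls with no countable $\pi$-base for the weak topology.
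\end{abstract}

\maketitle

\section{Introduction}

The class of slicely countably determined (SCD) Banach spaces, due to Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{AKMMS}, includes every separable space which has the Radon--Nikod\'ym property or does not contain $\ell_1$ (definitions are recalled in Section~\ref{sec:prelim}). For a long time, all known separable non-SCD spaces came from the Daugavet property, and hence did not embed into spaces with an unconditional basis \cite{KSSW}. Moreover, the unit ball of a space with a 1-unconditional basis is always an SCD set \cite{KMMW}.

Recently, L\~oo and Perreau \cite[Theorem~1.3]{LP} proved that the binary tree space $X_T$, which has a 1-unconditional basis, is not SCD, because its positive unit ball is a ``Daugavet set''. They also obtained a space with a 2-unconditional basis and a non-SCD unit ball. Ribeiro and Rodr\'iguez-Vidanes \cite{RR} then lowered the constant $2$ to any $K>1$, and showed that for $K=1$ the unit ball even has a countable $\pi$-base. (All $\pi$-bases in this paper refer to the relative weak topology.) These results leave the following questions open.

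\begin{question}\label{q:which}
Which spaces with an unconditional basis are SCD? Are Daugavet sets the only obstruction?
\end{question}

\begin{question}[{\cite[Question~5.5]{LP}}]\label{q:points}
Can the unit ball of a space with an unconditional basis be entirely without SCD points?
\end{question}

\begin{question}[{see \cite[Section~7]{AKMMS} and \cite{KPW,LP}}]\label{q:pi}
Must a convex SCD set have a countable $\pi$-base? Must every bounded convex subset of an SCD space have one?
\end{question}

We answer all three. Let $\N_0:=\N\cup\{0\}$. Two maps $p,q\colon\N\to\N_0$ with $p(n),q(n)<n$ are the predecessor maps of two trees on $\N_0$, whose paths (with the root removed) are given by
\begin{equation}\label{eq:paths}
P(0)=Q(0)=\emptyset,\qquad P(n)=P(p(n))\cup\{n\},\qquad Q(n)=Q(q(n))\cup\{n\}.
\end{equation}
We call $(p,q)$ a \emph{simple double tree} if the values of the sequence $(p(n),q(n))_{n\in\N}$ are exactly the pairs $(a,u)$ with $P(a)\cap Q(u)=\emptyset$, each taken infinitely often. An easy recursion produces such maps. A \emph{$(c_0,\ell_1)$-sequence} over $(p,q)$ is a seminormalized unconditional basic sequence $(v_n)_{n\in\N}$ for which there is a constant $C$ with
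\[
\Big\|\sum_{n\in P(a)}v_n\Big\|\leq C\qquad\text{and}\qquad \sum_{n\in Q(u)}\abs{c_n}\leq C\Big\|\sum_{n\in Q(u)}c_nv_n\Big\|
\]
for all $a,u\in\N$ and all scalars $(c_n)$. The main theorem says that this single configuration decides the matter.

\begin{theorem}\label{thm:unc}
Fix a simple double tree, and let $X$ have an unconditional basis $(e_n)$.
\begin{enumerate}[(a)]
\item A closed subspace of $X$ fails to be SCD if and only if it contains a $(c_0,\ell_1)$-sequence.
\item $X$ is SCD if and only if the subspace $[e_n^*]$ of $X^*$ is SCD.
\end{enumerate}
\end{theorem}

The sets $P(a)$ are antichains of the tree defined by $q$, and this tree order-embeds into the binary tree. So the basis of $X_T$ contains a $(c_0,\ell_1)$-sequence, and we recover the fact that $X_T$ is not SCD. The condition in (a) cannot be replaced by the containment of $X_T$: we will see that the stopping time space is not SCD and contains no copy of $X_T$.

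Theorem~\ref{thm:unc} rests on a result which requires no basis. It shows that, up to renorming, the mechanism used in \cite{LP} accounts for every separable non-SCD space. It also answers the second part of Question~\ref{q:pi} positively, even without convexity.

\begin{theorem}\label{thm:general}
For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is not SCD.
\item Some bounded subset of $X$ has no countable $\pi$-base.
\item For some equivalent norm, $X$ contains a Daugavet set.
\end{enumerate}
\end{theorem}

The answer to Question~\ref{q:points} is negative. In fact, we determine exactly how few SCD points are possible for each value of the unconditional constant, which sharpens \cite[Theorem~1.4]{LP} and its improvement in \cite{RR}.

\begin{theorem}\label{thm:points}
Let $K\geq1$. If $X$ has a $K$-unconditional basis, then
\[
\SCD(B_X)\supseteq\max\{2-K,0\}\,B_X .
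\]
For every $K\geq 1$, equality holds for some space with a $K$-unconditional basis. In particular, there is a space with a $2$-unconditional basis for which $\SCD(B_X)=\{0\}$.
\end{theorem}

Last, the first part of Question~\ref{q:pi} has a negative answer. A non-convex example was given in \cite[Proposition~3.7]{LP}. By \cite{RR}, the restriction $K>1$ below is necessary.

\begin{theorem}\label{thm:pi}
For every $K>1$, there is a Banach space with a $K$-unconditional basis whose unit ball is SCD but has no countable $\pi$-base.
\end{theorem}

Section~\ref{sec:prelim} collects the definitions and the known facts that we use. In Section~\ref{sec:trees} we prove Theorems~\ref{thm:general} and~\ref{thm:unc}, in this order, and then treat the stopping time space. Section~\ref{sec:balls}, which is independent of Section~\ref{sec:trees}, contains the proofs of Theorems~\ref{thm:points} and~\ref{thm:pi}. In Section~\ref{sec:comments} we show that no space with the super alternative Daugavet property embeds into a space with an unconditional basis, and we state a remaining question.

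\section{Preliminaries}\label{sec:prelim}

All spaces are real, and $[x_n]$ denotes the closed linear span of $(x_n)$. A basis $(e_n)$ is \emph{$K$-unconditional} if every change of signs of the coordinates is an operator of norm at most $K$. We write $x(n):=e_n^*(x)$. The coordinate projection associated with $J\subseteq\N$ is denoted by $R_J$, and $R_N:=R_{\{1,\dots,N\}}$.

Let $A$ be a bounded non-empty subset of a Banach space $X$. Its \emph{slices} are the sets $\{x\in A\colon f(x)>\sup f(A)-\alpha\}$ with $f\in X^*$ and $\alpha>0$. A sequence $(V_n)$ of non-empty subsets of $A$ \emph{determines} a point $x\in A$ if $x\in\cconv\{x_n\colon n\in\N\}$ for every choice of $x_n\in V_n$. The points determined by some sequence of slices are the \emph{SCD points} of $A$, and they form the set $\SCD(A)$. The set $A$ is \emph{SCD} if one sequence of slices determines all of its points, and a separable space is \emph{SCD} if all its bounded non-empty subsets are. A \emph{$\pi$-base} of $A$ is a family of non-empty relatively weakly open subsets such that every non-empty relatively weakly open subset of $A$ contains one of them. We use the following facts.

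\begin{enumerate}[(F1)]
\item The sets $A$, $\conv(A)$ and $\cconv(A)$ are either all SCD or all not SCD. A separable bounded set which is the closed convex hull of its strongly exposed points is SCD. See \cite[Section~2]{AKMMS} and \cite[Section~1]{KPW}.
\item If $A$ is convex, slices may be replaced by non-empty relatively weakly open subsets in the definitions of SCD sets and SCD points. In particular, a bounded convex set with a countable $\pi$-base is SCD. See \cite[Propositions~2.18 and~2.21]{AKMMS} and \cite[Section~2]{LLMR}.
\end{enumerate}

We use the following variant of the notion in \cite[Remark~2.3]{LP}. A \emph{Daugavet set} is a closed convex set $D\subseteq B_X$ which contains a point of norm less than one and satisfies
\begin{equation}\label{eq:daug}
\sup_{y\in S}\norm{tx+y}=t\norm{x}+1\qquad\text{for all $x\in D$, all $t\geq0$ and all slices $S$ of $D$.}
\end{equation}
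The next lemma is the argument of \cite[Theorem~2.2]{LP}.

\begin{lemma}\label{lem:daug}
A Daugavet set is not SCD.
\end{lemma}

\begin{proof}
Take $x_0\in D$ and $\eps>0$ with $\norm{x_0}<1-\eps$. Given slices $S_n$ of $D$, use \eqref{eq:daug} to choose successively $y_n\in S_n$ with $\norm{y_1+\dots+y_n}>n-\eps$. Every convex combination satisfies $\norm{\sum_{i\leq n}\lambda_iy_i}>n-\eps-\sum_{i\leq n}(1-\lambda_i)=1-\eps$. So $(S_n)$ does not determine $x_0$.
\end{proof}

\section{Double trees and SCD spaces}\label{sec:trees}

Weak closures cannot in general be reached by sequences. We will use convex combinations instead, and so we allow the nodes of our trees to come in finite groups.

Consider a partition of $\N_0$ into non-empty finite intervals $I_0=\{0\}<I_1<I_2<\cdots$, called \emph{cells}. Let $p,q\colon\N\to\N_0$ be maps which, on each $I_k$ with $k\geq1$, are constant and smaller than $\min I_k$. We say that $I_k$ is \emph{attached} to the pair $(p(n),q(n))$, where $n\in I_k$. Define $P$ and $Q$ by \eqref{eq:paths}, and call a pair $(a,u)\in\N_0^2$ \emph{free} if no cell meets both $P(a)$ and $Q(u)$. These data form a \emph{double tree} if every $I_k$ with $k\geq 1$ is attached to a free pair, and infinitely many cells are attached to each free pair. Simple double trees are those whose cells are singletons.

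We always build double trees by the following recursion. Fix a sequence in which every element of $\N_0^2$ appears infinitely often. The \emph{pair treated at step $k$} is the $k$-th term of this sequence if its entries lie in $I_0\cup\dots\cup I_{k-1}$ and it is free, and is $(0,0)$ otherwise. We attach to this pair a new cell $I_k$, of any size we wish.

Note that a path meets each cell at most once. Moreover, at most one cell meets both $P(a)$ and $Q(u)$, because the last such cell is attached to a free pair.

A \emph{double tree system} in a Banach space $X$ is a family $(d_n,g_n)_{n\in\N_0}$ in $X\times X^*$, indexed by a double tree, such that:
\begin{enumerate}[(S1)]
\item $g_n(d_n)\geq1$ for all $n$, and $g_m(d_n)=0$ whenever $m$ and $n$ lie in different cells;
\item the vectors $x_a:=\sum_{n\in P(a)}d_n$ and the functionals $f_u:=\sum_{n\in Q(u)}g_n$ are uniformly bounded;
\item $\dist(0,\conv\{d_n\colon n\in I_k\})\to0$ as $k\to\infty$.
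\end{enumerate}

\subsection{Sets with no countable $\pi$-base produce double tree systems}

In this subsection, subsets of $X$ carry the weak topology and subsets of $(X^*)^m$ carry the weak$^*$ topology. We regard $F=(F^1,\dots,F^m)\in(X^*)^m$ as an operator from $X$ to $\ell_\infty^m$. We start with an exhaustion argument of Cantor--Bendixson type.

\begin{lemma}\label{lem:local}
Let $X$ be a separable Banach space in which some bounded set has no countable $\pi$-base. Then there are $m\in\N$ and bounded sets $A\subseteq X$ and $\Phi\subseteq(X^*)^m$ such that
\[
Z:=\{(y,F)\in A\times\Phi\colon\norm{F(y)}_\infty<1\}
\]
is non-empty and is contained in the closure of $\{(y,F)\in A\times\Phi\colon F^1(y)>2\}$.
\end{lemma}

\begin{proof}
Let $A$ be a bounded set with no countable $\pi$-base, and let $A_0\subseteq A$ be countable and norm dense. Given $y_0\in A_0$, $m\in\N$ and a rational $\eps>0$, call a set $L\subseteq(B_{X^*})^m$ \emph{small} if there is a countable family $\mathcal V$ of non-empty open subsets of $A$ such that every $F\in L$ satisfies $\sup_{y\in V}\norm{F(y-y_0)}_\infty\leq\eps$ for some $V\in\mathcal V$. If $(B_{X^*})^m$ were small for every triple $(y_0,m,\eps)$, the union of the corresponding families would be a countable $\pi$-base of $A$. So we can fix a triple for which it is not small. After translating and dilating $A$, we may assume that $y_0=0$ and $\eps=2$.

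Countable unions of small sets are small, and $(B_{X^*})^m$ is second countable. Hence there is a largest small open set $\Omega$, and its complement $\Phi$ is non-empty. No non-empty relatively open subset $U$ of $\Phi$ is small, since otherwise $\Omega\cup U$ would be a larger small open set. In particular, for all non-empty open sets $V\subseteq A$ and $U\subseteq\Phi$, there is $(y,F)\in V\times U$ with $\norm{F(y)}_\infty>2$. In other words, $A\times\Phi$ is covered by the closures of the finitely many sets
\[
O_{i,\theta}:=\{(y,F)\in A\times\Phi\colon\theta F^i(y)>2\},\qquad i\leq m,\ \theta=\pm1 .
\]
The set $Z$ contains $\{0\}\times\Phi$, and a non-empty topological space is not a finite union of nowhere dense sets. So one of these closures contains a non-empty set of the form $Z\cap(V\times U)$, with $V$ open in $A$ and $U$ open in $\Phi$. Replace $A$ by $V$ and $\Phi$ by $U$, and apply a signed permutation to the coordinates so that $(i,\theta)=(1,1)$.
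\end{proof}

The next construction is in the spirit of Stegall's construction of trees in non-separable duals \cite{St}, but it is carried out in the space and in its dual at the same time.

\begin{proposition}\label{prop:system}
Let $X$ be a separable Banach space in which some bounded set has no countable $\pi$-base, and let $(z_i)\subseteq X$ and $(z_i^*)\subseteq X^*$ be arbitrary sequences. Then $X$ admits a double tree system such that $z_i^*(d_n)=g_n(z_i)=0$ whenever $n\in I_k$ and $1\leq i\leq k$.
\end{proposition}

\begin{proof}
Take $A$, $\Phi$ and $Z$ from Lemma~\ref{lem:local}. Choose $(y_0,F_0)\in Z$, and any $d_0,g_0$ with $g_0(d_0)=1$. We construct the cells and the pairs $(d_n,g_n)$, together with auxiliary pairs $(y_n,F_n)\in A\times\Phi$, so that (S1) and the annihilation conditions hold, and so that:
\begin{enumerate}[(a)]
\item $(y_b,F_w)\in Z$ for every free pair $(b,w)$;
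\item $\norm{d_n-(y_n-y_{p(n)})}<2^{-k}$ and $\norm{g_n-(F_n^1-F^1_{q(n)})}<2^{-k}$ for $n\in I_k$, $k\geq1$;
\item $\dist(0,\conv\{d_n\colon n\in I_k\})<2^{1-k}$ for $k\geq1$.
\end{enumerate}
This is enough. Indeed, (c) gives (S3), and summing (b) along a path gives $\norm{x_a-(y_a-y_0)}\leq1$ and $\norm{f_u-(F_u^1-F_0^1)}\leq1$, hence (S2).

Let $(a,u)$ be the pair treated at step $k$, and call the indices in $I_0\cup\dots\cup I_{k-1}$ \emph{old}. Let $\pi$ and $\pi'$ be bounded finite rank projections on $X$ such that $\ker \pi$ is the common kernel of $z_1^*,\dots,z_k^*$ and the old $g_n$, and the range of $\pi'$ is the span of $z_1,\dots,z_k$ and the old $d_n$. For $(y,F)\in A\times\Phi$, put
\[
d(y):=(\Id-\pi)(y-y_a),\qquad g(F):=(F^1-F_u^1)\circ(\Id-\pi').
\]
Then $d(y)\in\ker\pi$, and $g(F)$ vanishes on the range of $\pi'$. As $(y,F)\to(y_a,F_u)$, both $d(y)-(y-y_a)$ and $g(F)-(F^1-F_u^1)$ tend to $0$ in norm. Since $A$ and $\Phi$ are bounded and
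\[
(F^1-F^1_u)(y-y_a)=F^1(y)-F_u^1(y)-(F^1-F_u^1)(y_a),
\]
it follows that $g(F)(d(y))-F^1(y)$ tends to $-F_u^1(y_a)$, which exceeds $-1$ by (a). Hence there are neighbourhoods $V$ of $y_a$ in $A$ and $U$ of $F_u$ in $\Phi$ such that, for all $(y,F)\in V\times U$:
\begin{itemize}
\item $\norm{d(y)-(y-y_a)}<2^{-k}$ and $\norm{g(F)-(F^1-F_u^1)}<2^{-k}$;
\item $g(F)(d(y))>F^1(y)-1$;
\item $(y,F_w)\in Z$ for every old $w$ such that $(a,w)$ is free, and $(y_b,F)\in Z$ for every old $b$ such that $(b,u)$ is free.
\end{itemize}
The last item consists of finitely many open conditions, which hold at $(y_a,F_u)$ by (a).

By Lemma~\ref{lem:local}, the point $y_a$ lies in the weak closure, hence in the closed convex hull, of $\{y\in V\colon F^1(y)>2\text{ for some }F\in U\}$. So there are finitely many pairs $(y_n,F_n)\in V\times U$ with $F_n^1(y_n)>2$ such that some convex combination of the $y_n$ is at distance less than $2^{-k}$ from $y_a$. Index them by the new cell $I_k$, and put $d_n:=d(y_n)$ and $g_n:=g(F_n)$.

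All the requirements other than (a) are now immediate. For (a), let $n\in I_k$ and let $b,w$ be old. The pair $(n,w)$ is free only if $(a,w)$ is free, the pair $(b,n)$ is free only if $(b,u)$ is free, and no pair in $I_k\times I_k$ is free. So (a) follows from the last item above.
\end{proof}

\subsection{Double tree systems produce Daugavet sets}

We have no information on the sign of $g_m(d_n)$ for distinct $m,n$ in the same cell. To overcome this, we average along many $P$-paths at once, and use the fact that one $Q$-path can branch off from another only once.

\begin{proposition}\label{prop:daug}
If $X$ admits a double tree system, then $X$ contains a Daugavet set for some equivalent norm.
\end{proposition}

\begin{proof}
Let $M:=\sup_{a,u}\abs{f_u(x_a)}$. If $m,n\geq1$ lie in the same cell, then $g_m(d_n)=f_m(x_n)$. Thus $\abs{g_m(d_n)}\leq M$ and $M\geq1$. Call a pair $(a,u)$ \emph{good} if $P(a)\cap Q(u)\neq\emptyset$, and \emph{bad} if it is neither good nor free. Since at most one cell meets both paths, we have $f_u(x_a)=0$ for free pairs and $f_u(x_a)\geq1$ for good pairs.

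Put $\varphi(y):=\sup_uf_u(y)$ for $y\in X$. For a finite tuple $\mathbf a=(a_1,\dots,a_N)$ in $\N_0$, with repetitions allowed, put
\[
y(\mathbf a):=\frac1N\sum_{j=1}^Nx_{a_j},\qquad \beta(\mathbf a):=\sup_u\frac{\#\{j\colon(a_j,u)\text{ is bad}\}}{N},
\]
and define
\[
C:=\Big\{y(\mathbf a)\colon\beta(\mathbf a)<\frac1{4M},\ \varphi(y(\mathbf a))<\frac12\Big\}.
\]
This set is bounded and contains $0$. By repeating and concatenating tuples, we see that it is stable under rational convex combinations, so $\overline C$ is convex.

\smallskip
\noindent\textbf{Claim.} \emph{Let $y\in C$, $u\in\N_0$, $z\in\spn\{d_n\colon n\in\N_0\}$, $h\in X^*$ and $\eps>0$. Then there are $y'\in C$ and $u'\in\N_0$ with}
\[
h(y')>h(y)-\eps,\qquad f_{u'}(z)=f_u(z),\qquad f_{u'}(y')>\tfrac12-\eps .
\]

Write $y=y(\mathbf a)$ as in the definition of $C$. Repeating the tuple, we may assume that its length $N$ satisfies
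\[
\beta(\mathbf a)+\frac1N<\frac1{4M},\qquad\varphi(y)<\frac12-\frac MN,\qquad\frac{2M}N<\eps .
\]
Reorder it so that $(a_j,u)$ is free exactly when $j\leq r$. Put $n_0:=u$. For $j=1,\dots,r$, choose $n_j$ in a cell attached to $(a_j,n_{j-1})$ in such a way that $h(d_{n_j})>-\eps$, and that this cell lies beyond all the $a_i$ and all the indices used in the expansion of $z$. This is possible. Indeed, $Q(n_{j-1})=Q(u)\cup\{n_1,\dots,n_{j-1}\}$, so $(a_j,n_{j-1})$ is free, and by (S3) every sufficiently late cell contains an index $n$ with $h(d_n)>-\eps$.

For $0\leq j\leq r$, let $\mathbf a_j:=(n_1,\dots,n_j,a_{j+1},\dots,a_N)$. Using (S1), we have
\[
y_j:=y(\mathbf a_j)=y+\frac1N\sum_{i=1}^jd_{n_i},\qquad s_j:=f_{n_j}(y_j)=f_u(y)+\frac1N\sum_{i=1}^jg_{n_i}(d_{n_i}).
\]
The numbers $s_j$ increase by steps of at most $M/N$. Moreover, $s_0<\frac12-\frac MN$, while
\[
s_r\geq1-\beta(\mathbf a)-M\beta(\mathbf a)>\tfrac12 .
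\]
Let $j$ be the largest index with $s_j<\frac12-\frac MN$. Then $j<r$, and so $s_j\geq\frac12-\frac{2M}N$. Thus $y':=y_j$ and $u':=n_j$ satisfy the three conditions displayed in the Claim.

It remains to show that $y_j\in C$. Fix $w\in\N_0$. If $Q(w)$ meets none of the cells of $n_1,\dots,n_j$, then $f_w(y_j)=f_w(y)$, and for $i\leq j$ the pair $(n_i,w)$ is bad only if $(a_i,w)$ is bad. Otherwise, let $l\leq j$ be the largest index such that $Q(w)$ contains an element $m$ of the cell of $n_l$. Then $Q(w)$ consists of $Q(n_{l-1})$, of $m$, and of elements of later cells, and these later cells contain none of $n_1,\dots,n_j$. Therefore
\[
f_w(y_j)=s_{l-1}+\frac1Ng_m(d_{n_l})\leq s_j+\frac MN .
\]
In this case $(n_i,w)$ is good for $1\leq i<l$, and for $l<i\leq j$ it is bad only if $(a_i,w)$ is bad. So the only possible new bad pair is $(n_l,w)$. Altogether,
\[
\varphi(y_j)\leq\max\Big\{\varphi(y),\,s_j+\frac MN\Big\}<\frac12,\qquad\beta(\mathbf a_j)\leq\beta(\mathbf a)+\frac1N<\frac1{4M},
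\]
which proves the Claim.

\smallskip
Now put
\[
D:=d_0+\overline C,\qquad \psi_u:=\frac{1}{M+1/2}\Big(f_u+\frac{M}{g_0(d_0)}\,g_0\Big).
\]
For $y\in\overline C$, we have $\psi_u(d_0+y)=\frac{f_u(y)+M}{M+1/2}\in[0,1]$, and $\psi_0(d_0+y)>\frac12$. Choose $\delta>0$ such that $\delta\norm{x}\leq\frac12$ on $D$, and define the equivalent norm
\[
\nnorm{x}:=\max\Big\{\delta\norm x,\ \sup_u\abs{\psi_u(x)}\Big\}.
\]
Then $\nnorm x=\sup_u\psi_u(x)\leq1$ for $x\in D$, and $\nnorm{d_0}<1$.

Let $x\in d_0+C$, let $t\geq0$, and let $S$ be a slice of $D$, defined by a functional $h$. Pick $y\in C$ with $d_0+y\in S$. For $\eps>0$, pick $u$ with $\psi_u(x)>\nnorm x-\eps$, and apply the Claim with $z=x$. If $\eps$ is small enough, then $d_0+y'\in S$, and
\[
\nnorm{tx+d_0+y'}\geq\psi_{u'}(tx+d_0+y')\geq t(\nnorm x-\eps)+1-\eps .
\]
This proves \eqref{eq:daug} for $x\in d_0+C$, and by density for all $x\in D$.
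\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implication (i)$\Rightarrow$(ii) follows from (F1) and (F2). Propositions~\ref{prop:system} and~\ref{prop:daug} give (ii)$\Rightarrow$(iii), and Lemma~\ref{lem:daug} gives (iii)$\Rightarrow$(i).
\end{proof}

\subsection{Spaces with an unconditional basis}

In this subsection, $(p,q)$ is a simple double tree with paths $P$ and $Q$. Primed symbols refer to a second double tree, which need not be simple.

\begin{proposition}\label{prop:converse}
If $(v_n)$ is a $(c_0,\ell_1)$-sequence over $(p,q)$, then $[v_n]$ is not SCD.
\end{proposition}

\begin{proof}
We construct a double tree with $\#I_k'=k$ for $k\geq1$, and a strictly increasing map $\sigma\colon\N_0\to\N_0\setminus\{1\}$ with $\sigma(0)=0$, such that for all $n$,
\begin{equation}\label{eq:sigma}
Q(\sigma(n))=\sigma(Q'(n)),\qquad \sigma(P'(n))\subseteq P(\sigma(n))\subseteq\bigcup\{\sigma(I_l')\colon I_l'\cap P'(n)\neq\emptyset\}.
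\end{equation}
Let $(a,u)$ be the pair treated at step $k$. By \eqref{eq:sigma}, the pair $(\sigma(a),\sigma(u))$ is free for $(p,q)$. Put $m_0:=\sigma(a)$, and choose $m_1<\dots<m_k$, larger than $1$ and than all previous values of $\sigma$, with $p(m_i)=m_{i-1}$ and $q(m_i)=\sigma(u)$. This is possible because $P(m_{i-1})=P(\sigma(a))\cup\{m_1,\dots,m_{i-1}\}$ is disjoint from $Q(\sigma(u))$. Let $\sigma$ map $I_k'$ onto $\{m_1,\dots,m_k\}$. Then \eqref{eq:sigma} holds for $n\in I_k'$.

Let $v_n^*\in[v_n]^*$ be the biorthogonal functionals. Put $(d_0,g_0):=(v_1,v_1^*)$ and $(d_n,g_n):=(v_{\sigma(n)},v^*_{\sigma(n)})$ for $n\geq1$. Condition (S1) is clear. By unconditionality, the sums of the $v_n$ over subsets of $P$-paths are uniformly bounded. By unconditionality and the lower $\ell_1$-estimate, so are the sums of the $v_n^*$ over $Q$-paths. Together with \eqref{eq:sigma}, this gives (S2). Since $\sigma(I_k')$ is contained in a $P$-path, we also have $\norm{\frac1k\sum_{n\in I_k'}d_n}\to0$, which gives (S3). Proposition~\ref{prop:daug} and Lemma~\ref{lem:daug} now show that $[v_n]$ is not SCD.
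\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
(a) One implication is Proposition~\ref{prop:converse}. Conversely, let $Y\subseteq X$ be a non-SCD subspace. By Theorem~\ref{thm:general}, we can apply Proposition~\ref{prop:system} to $Y$ with $z_i^*:=e_i^*|_Y$. We take $z_i:=e_i$ if $Y=X$, and $z_i:=0$ otherwise. Let $(d_n,g_n)$ be the resulting system, with cells $I_k'$ and paths $P',Q'$. By (S2), the sequences $(d_n)$ and $(g_n)$ are bounded, so $(d_n)$ is seminormalized by (S1).

Fix a small $\eta>0$. We choose indices $0=\sigma(0)<\sigma(1)<\cdots$ in distinct cells, and finite intervals $J_0=\{0\}<J_1<J_2<\cdots$, so that
\[
P'(\sigma(n))=\sigma(P(n)),\qquad Q'(\sigma(n))=\sigma(Q(n)).
\]
At step $n$, these identities for smaller indices show that the pair $(\sigma(p(n)),\sigma(q(n)))$ is free. Choose $\sigma(n)$ in a cell $I_k'$ which is attached to this pair, lies beyond $\sigma(n-1)$, and has $k>\max J_{n-1}$. The vector $v_n:=d_{\sigma(n)}$ is then supported beyond $J_{n-1}$. So we can choose $J_n$ such that $b_n:=R_{J_n}v_n$ satisfies $\norm{v_n-b_n}<\eta2^{-n}$.

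If $\eta$ is small enough, $(v_n)$ is equivalent to the block sequence $(b_n)$, so it is an unconditional basic sequence. The sums $\sum_{n\in P(a)}v_n=x_{\sigma(a)}$ are bounded. Moreover, (S1) gives
\[
\sum_{n\in Q(u)}\abs{c_n}\leq f_{\sigma(u)}\Big(\sum_{n\in Q(u)}\abs{c_n}v_n\Big),
\]
and the lower $\ell_1$-estimate follows from (S2) and unconditionality.

(b) Suppose that $X$ is not SCD, and carry out the above construction with $Y=X$. The functionals $h_n:=f_{\sigma(n)}\circ R_{J_n}$ form a bounded block sequence of $(e_n^*)$. We have $h_m(b_n)=0$ for $m\neq n$, and $h_n(b_n)\geq\frac12$ if $\eta$ is small. So $(h_n)$ is a seminormalized unconditional basic sequence. Testing against the bounded vectors $\sum_{n\in P(a)}b_n$ shows that it satisfies a uniform lower $\ell_1$-estimate on $P$-paths.

If $n\in Q(u)$, then $f_{\sigma(u)}-f_{\sigma(n)}$ is a sum of functionals $g_{\sigma(m)}$ with $m>n$, and each of these vanishes on $e_i$ for $i\leq\max J_n$. Hence $h_n=f_{\sigma(u)}\circ R_{J_n}$, and the functionals
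\[
\sum_{n\in Q(u)}h_n=f_{\sigma(u)}\circ R_{\bigcup_{n\in Q(u)}J_n}
\]
are uniformly bounded. Thus $(h_n)$ is a $(c_0,\ell_1)$-sequence over $(q,p)$, which is also a simple double tree. By Proposition~\ref{prop:converse}, $[e_n^*]$ is not SCD.

For the converse, apply this implication to the unconditional basis $(e_n^*)$ of $[e_n^*]$, whose biorthogonal functionals are equivalent to $(e_n)$.
\end{proof}

\subsection{A non-SCD space which does not contain the binary tree space}

Let $T$ be the binary tree, $\Delta$ the Cantor set of its branches, and $\Delta_t$ the set of branches through $t\in T$. The space $X_T$ and Rosenthal's stopping time space $S^1$ (see \cite{BO}) are the completions of $c_{00}(T)$ under the norms $\sup_E\sum_{t\in E}\abs{x(t)}$, where $E$ runs over the chains for $X_T$ and over the antichains for $S^1$. Both canonical bases are 1-unconditional. Infinite chains chosen in infinitely many mutually incomparable subtrees span a copy of $c_0(\ell_1)$ in $X_T$.

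The duality between these two spaces is well known, and the second assertion below may be known as well. We include the arguments for completeness.

\begin{proposition}
The space $S^1$ is not SCD. It contains no isomorphic copy of $c_0(\ell_1)$, hence none of $X_T$.
\end{proposition}

\begin{proof}
Let $x\in S^1$ be finitely supported, and let $r(t)$ be the norm of its restriction to the subtree rooted at $t$. The number $r(t)$ is at least the sum of the values of $r$ at the two immediate successors of $t$. By distributing mass from the root, we obtain a positive measure $\mu_x$ on $\Delta$, of total mass $\norm x$, with $\mu_x(\Delta_t)\geq r(t)\geq\abs{x(t)}$. Consequently, for $\psi\in c_{00}(T)$,
\begin{equation}\label{eq:measure}
\sum_t\abs{\psi(t)x(t)}\leq\int_\Delta\sum_{t\in\beta}\abs{\psi(t)}\,d\mu_x(\beta)\leq\norm\psi_{X_T}\norm x .
\end{equation}
On the other hand, vectors of signs on finite chains have norm one in $S^1$, so $\sum_{t\in\beta}\abs{\psi(e_t)}\leq\norm\psi$ for all $\psi\in(S^1)^*$ and $\beta\in\Delta$. Thus $[e_t^*]=X_T$ isometrically, and $S^1$ is not SCD by Theorem~\ref{thm:unc}(b).

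Suppose that $S^1$ contains a copy of $c_0(\ell_1)$. In the basis of the $i$-th copy of $\ell_1$, pass to a coordinatewise convergent subsequence, take differences of disjoint consecutive pairs, and truncate them with errors at most $\eta2^{-i}$, for a small $\eta>0$. After passing to further subsequences and scaling, we obtain a constant $C$ and finitely supported vectors $x_{i,j}$ with the following properties:
\begin{itemize}
\item for each $i$, the vectors $(x_{i,j})_j$ are supported on successive sets of levels, and all their convex combinations have norm at least $2$;
\item $\norm{\sum_{i\leq n}x_{i,j_i}}\leq C$ for all $n$ and all $j_1,\dots,j_n$.
\end{itemize}
We may also assume that, for each $i$, the measures $\mu_{i,j}:=\mu_{x_{i,j}}$ converge weak$^*$ to a measure $\mu_i$ as $j\to\infty$. By the Hahn--Banach theorem, there are $\psi_i\in B_{(S^1)^*}$ with $\psi_i(x_{i,j})\geq2$ for all $j$. The continuous functions
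\[
\varphi_{i,j}(\beta):=\sum_{t\in\beta\cap\supp x_{i,j}}\abs{\psi_i(e_t)}
\]
satisfy $\sum_j\varphi_{i,j}\leq1$. In particular, $\int\varphi_{i,j}\,d\mu_l\to0$ as $j\to\infty$.

Fix $n$. We can therefore choose $j_1,\dots,j_n$ one after the other so that the vectors $x_{i,j_i}$ are supported on successive sets of levels and, writing $\Theta_i:=\sum_{l<i}\varphi_{l,j_l}$,
\[
\int\varphi_{i,j_i}\,d\mu_l<\frac1n\quad(l\leq n),\qquad\int\Theta_i\,d\mu_{i,j_i}<1 .
\]
For $t\in\supp x_{i,j_i}$, the function $\Theta_i$ is constant on $\Delta_t$. Put $\psi(t):=\psi_i(e_t)$ if this constant is at most $1$, and let $\psi$ vanish at all other nodes. Considering, on a given branch, the last $i$ which contributes, we see that $\norm\psi_{X_T}\leq2$. By \eqref{eq:measure}, the discarded nodes contribute at most $\mu_{i,j_i}(\{\Theta_i>1\})<1$ to $\psi_i(x_{i,j_i})$. Hence $n\leq\psi(\sum_{i\leq n}x_{i,j_i})\leq2C$, which is absurd for large $n$.
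\end{proof}

\section{Unit balls of spaces with an unconditional basis}\label{sec:balls}

\subsection{The origin is always an SCD point}

The following gives the inclusion in Theorem~\ref{thm:points}. Part (b) is a quantitative form of \cite[Theorem~3.1]{KMMW} and relies on the same reflection of the tail.

\begin{proposition}\label{prop:lower}
Let $X$ have a $K$-unconditional basis.
\begin{enumerate}[(a)]
\item If $A\subseteq X$ is non-empty, bounded, convex and symmetric, then $0\in\SCD(A)$.
\item If $K\leq2$, then $(2-K)B_X\subseteq\SCD(B_X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b), let $A:=B_X$. The topology of coordinatewise convergence on $A$ has a countable base of non-empty sets, and these are relatively weakly open. Let $G\subseteq A$ meet all of them, so that $G$ is coordinatewise dense in $A$. By (F2) and the Hahn--Banach theorem, it suffices to prove that every $f\in S_{X^*}$ satisfies $\sup f(G)\geq0$ in case (a), and $\sup f(G)\geq2-K$ in case (b). Fix $\eps>0$.

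(a) By unconditionality, $m:=\sup_{x\in A}\sum_n\abs{f(e_n)x(n)}$ is finite. Choose $a\in A$ and $N$ with $\sum_{n\leq N}\abs{f(e_n)a(n)}>m-\eps$. Replacing $a$ by $-a$ if necessary, we have $f(R_Na)\geq0$. So there is $x\in G$ with $\sum_{n\leq N}\abs{f(e_n)x(n)}>m-\eps$ and $f(R_Nx)>-\eps$. The first inequality forces $\sum_{n>N}\abs{f(e_n)x(n)}<\eps$, and hence $f(x)>-2\eps$.

(b) There are $N$ and $x\in G$ with $f(R_Nx)>1-\eps$. Since $\norm{2R_N-\Id}\leq K$, we get $f(x)\geq2f(R_Nx)-K>2-K-2\eps$.
\end{proof}

By (a), a space whose unit ball has no SCD point does not even embed into a space with an unconditional basis.

\subsection{The radius $2-K$ is optimal}

The next result completes the proof of Theorem~\ref{thm:points}, since the example for $K=2$ serves for all $K\geq2$. As in the proof of \cite[Theorem~1.3]{LP}, we move inside slices along weakly null sequences of basis vectors. Here the norm is built so that this procedure can be started from every functional in a norming set.

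\begin{proposition}\label{prop:sharp}
For every $K\in[1,2]$, there is a Banach space $X_K$ with a $K$-unconditional basis such that $\SCD(B_{X_K})=(2-K)B_{X_K}$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of all sequences with values in $\{0\}\cup\{\pm K^{-j}\colon j\in\N_0\}$ which are non-negative, or non-positive, or bounded in modulus by $1/K$. This set is stable under coordinatewise products, and it acts on finitely supported functionals by coordinatewise multiplication. Put $G_0:=\{0\}$. For $n\geq1$, choose $h_n\in G_{n-1}$ and put
\[
g_n:=h_n+e_n^*,\qquad G_n:=G_{n-1}\cup\mathcal Mg_n .
\]
Each $G_n$ is countable, is invariant under $\mathcal M$, and consists of functionals supported in $\{1,\dots,n\}$. By the usual bookkeeping, we can arrange that $N_h:=\{n\colon h_n=h\}$ is infinite for every $h\in G:=\bigcup_nG_n$.

Let $X_K$ be the completion of $c_{00}$ under the norm $\norm x:=\sup_{g\in G}\abs{g(x)}$. We have $\norm{e_n}=1$. Since $\theta/K\in\mathcal M$ for every sequence of signs $\theta$, the basis $(e_n)$ is $K$-unconditional. We first observe that
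\begin{equation}\label{eq:restr}
g\in G,\ g(e_n)\neq0\quad\Longrightarrow\quad g\circ R_n\in\mathcal Mg_n .
\end{equation}
This follows by induction on the least $k$ such that $g\in G_k$. Indeed, $k\geq n$ and $g=\mu g_k$ for some $\mu\in\mathcal M$. If $k=n$ we are done, and if $k>n$, then $g$ agrees with $\mu h_k\in G_{k-1}$ on the first $n$ coordinates.

Fix $h\in G$. If $n<n'$ belong to $N_h$, then $g_{n'}(e_n)=h_n(e_n)=0$. By \eqref{eq:restr}, no element of $G$ is non-zero at both $e_n$ and $e_{n'}$. So $(e_n)_{n\in N_h}$ is equivalent to the basis of $c_0$, and in particular it is weakly null.

Next, let $a\in B_{X_K}$ be finitely supported, let $c:=\max\{0,K-2-h(a)\}$, and let $n\in N_h$ lie beyond the support of $a$. We claim that
\begin{equation}\label{eq:ext}
\norm{a+ce_n}\leq1\qquad\text{and}\qquad g_n(a+ce_n)\geq K-2 .
\end{equation}
Only the first inequality needs a proof, and we may assume that $c>0$. Let $s$ and $t$ be the sums of the positive parts and of the negative parts of the numbers $h(e_i)a(i)$. Then $s-t+c=K-2$. Also $t\leq1$, because $\mathcal M$ contains all indicator functions. Hence
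\[
t\leq1,\qquad s+c=K-2+t\leq1,\qquad s+c+t=K-2+2t\leq K .
\]
These inequalities give $\abs{(\mu g_n)(a+ce_n)}\leq1$ for every $\mu\in\mathcal M$. By \eqref{eq:restr}, this covers all $g\in G$ with $g(e_n)\neq0$. The other $g\in G$ satisfy $\abs{g(a+ce_n)}=\abs{g(a)}\leq1$, so \eqref{eq:ext} is proved.

Finally, let $x\in B_{X_K}$ satisfy $\norm x>2-K$, and let $(S_k)$ be a sequence of slices of $B_{X_K}$. Since $G$ is symmetric, there are $f_0\in G$ and $\delta>0$ with $f_0(x)<K-2-\delta$. Given $f_{k-1}\in G$, pick a finitely supported $a\in S_k$, and apply \eqref{eq:ext} with $h=f_{k-1}$ and an index $n_k\in N_h$ beyond the support of $a$. By weak nullity, we can take $n_k$ so large that $y_k:=a+ce_{n_k}\in S_k$ and $\abs{x(n_k)}<\delta2^{-k}$. Put $f_k:=g_{n_k}=f_{k-1}+e_{n_k}^*$.

The indices $n_k$ increase, so $(f_k)$ converges weak$^*$ to some $f\in B_{X_K^*}$. We have $f(y_k)=f_k(y_k)\geq K-2$ for all $k$, whereas $f(x)<K-2$. So $(S_k)$ does not determine $x$. Together with Proposition~\ref{prop:lower}, this proves the equality.
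\end{proof}

\subsection{An SCD unit ball with no countable $\pi$-base}

The idea is that countable $\pi$-bases pass to certain hyperplane sections, while being SCD need not.

\begin{lemma}\label{lem:section}
Let $B$ be a bounded convex subset of a Banach space $X$, and let $h\in X^*$ take the constant value $\gamma$ on a non-empty set $C\subseteq B$. Suppose that every $b\in B$ with $\abs{h(b)-\gamma}<1$ can be written as
\[
b=(1-s)c+sb',\qquad c\in C,\quad b'\in B,\quad 0\leq s\leq\abs{h(b)-\gamma}.
\]
If $B$ has a countable $\pi$-base, then so has $C$.
\end{lemma}

\begin{proof}
For each member $V$ of the $\pi$-base on which $\abs{h-\gamma}<1$, pick $b=(1-s)c+sb'\in V$ as above, and put $V':=\{c'\in C\colon(1-s)c'+sb'\in V\}$. This set is non-empty and relatively weakly open in $C$, and each of its points is within $s\diam B$ of a point of $V$. Given $c_0\in C$, $h_1,\dots,h_k\in B_{X^*}$ and $\eps\in(0,1)$, there is a member $V$ on which $\abs{h-\gamma}<\eps$ and $\abs{h_i-h_i(c_0)}<\eps$ for all $i$. Then $\abs{h_i-h_i(c_0)}<\eps(1+\diam B)$ on $V'$. So the sets $V'$ form a $\pi$-base of $C$.
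\end{proof}

Kadets, P\'erez and Werner \cite[Section~2]{KPW} constructed, in every space with the Daugavet property, a convex SCD set $A$ such that $A-A$ is not SCD. The following is a variant of their construction.

\begin{lemma}\label{lem:KPW}
Let $Y$ be a separable Banach space whose unit ball is not SCD. Then $Y\oplus\R$ contains a bounded convex SCD set $A$ such that $A-A$ is not SCD.
\end{lemma}

\begin{proof}
By Kadets' renorming theorem, $Y$ has an equivalent locally uniformly rotund norm $\abs{\cdot}\leq\frac12\norm\cdot$. The function $\rho(y):=\sqrt{(1-\norm y)(1-\abs y^2)}$ is continuous and concave on $B_Y$, and it vanishes on $S_Y$. Let
\[
A:=\{(y,t)\colon y\in B_Y,\ 0\leq t\leq\rho(y)\}.
\]
This set is the closed convex hull of the points $(y_0,\rho(y_0))$ with $\norm{y_0}<1$. By (F1), it is SCD once we show that these points are strongly exposed.

For a suitable $\lambda>0$, the concave function $\tau(y):=\frac\lambda2(1-\norm y)+\frac1{2\lambda}(1-\abs y^2)$ majorizes $\rho$ on $B_Y$, with equality at $y_0$. Let $\ell\geq\tau$ be a continuous affine function with $\ell(y_0)=\tau(y_0)$. For $(y,t)\in A$, we have
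\[
\frac{\ell(y)-t}2\geq\tau\Big(\frac{y+y_0}2\Big)-\frac{\tau(y)+\tau(y_0)}2\geq\frac1{2\lambda}\Big(\frac{\abs y^2+\abs{y_0}^2}2-\Big|\frac{y+y_0}2\Big|^2\Big).
\]
By local uniform rotundity, $\ell(y)-t\to0$ forces $(y,t)\to(y_0,\rho(y_0))$, as required.

We have $B_Y\times\{0\}\subseteq A\subseteq B_Y\times[0,1]$. So, for every functional on $Y\oplus\R$, the supremum over one of the sets $A$ and $-A$ equals the supremum over $B_Y\times\{0\}$. It follows that every slice of $A-A$ contains a set $b+(S\times\{0\})$, where $b\in A\cup(-A)$ and $S$ is a slice of $B_Y$. Given a sequence of slices of $A-A$, take the corresponding $b_n$ and $S_n$. As $B_Y$ is not SCD, there are $y_n\in S_n$ and $h\in S_{Y^*}$ with $\sup_nh(y_n)<1$. The functional $(h,0)$ has supremum $2$ on $A-A$, but supremum less than $2$ on the points $b_n+(y_n,0)$. Hence $A-A$ is not SCD.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
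We may assume that $K<2$. Apply Lemma~\ref{lem:KPW} to the space $Y:=X_2$ from Proposition~\ref{prop:sharp}, and consider the symmetric set
\[
\Sigma:=\conv\big((A\times\{1\})\cup((-A)\times\{-1\})\big)\subseteq W:=Y\oplus\R^2 .
\]
Give $W$ an equivalent norm for which its natural basis is 1-unconditional, scaled so that $\Sigma\subseteq(K-1)B_W$. Let
\[
E:=(B_W\times\{0\})\cup(\Sigma\times\{1\})\cup(\Sigma\times\{-1\}),\qquad B:=\conv(E).
\]
Then $B_{W\oplus_1\R}\subseteq B\subseteq KB_{W\oplus_1\R}$. So $\overline B$ is the unit ball of a norm on $W\oplus\R$ for which the natural basis is $K$-unconditional.

We first show that $\overline B$ is SCD. By adding a large multiple of the last coordinate to a functional, we see that the slices of $A\times\{1\}$ and of $(-A)\times\{-1\}$ are slices of the union of these two sets. So this union is SCD, and by (F1) so is $\Sigma$. In the same way, the slices of $\Sigma\times\{1\}$ and of $\Sigma\times\{-1\}$ are slices of $E$. Since $K-1<1$, every slice of $B_W\times\{0\}$ contains a slice of $E$, and $B_W$ is SCD by \cite[Theorem~3.1]{KMMW}. Hence $E$ is SCD, and so is $\overline B$.

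Suppose that $\overline B$ has a countable $\pi$-base. Then so has its dense subset $B$. Apply Lemma~\ref{lem:section} with $C=\Sigma\times\{1\}$, $\gamma=1$ and $h$ the last coordinate. Its hypothesis holds because, in any representation of $b\in B$ as a convex combination of points of $E$, the total weight of $\Sigma\times\{1\}$ is at least $h(b)$. Therefore $\Sigma$ has a countable $\pi$-base. A point of $\Sigma$ with last coordinate $s\geq0$ has the form
\[
\tfrac{1+s}2(a,1)+\tfrac{1-s}2(-a',-1)=(1-s)\big(\tfrac{a-a'}2,0\big)+s(a,1),\qquad a,a'\in A,
\]
and the case $s\leq0$ is symmetric. A second application of Lemma~\ref{lem:section}, now with $\gamma=0$, shows that $\frac12(A-A)$ has a countable $\pi$-base. By (F2), this contradicts Lemma~\ref{lem:KPW}.
\end{proof}

\section{Additional comments and open questions}\label{sec:comments}

An infinite-dimensional space $Y$ has the \emph{super alternative Daugavet property} (super ADP) \cite{LLMPR} if $\sup_{y\in V}\max_{\theta=\pm1}\norm{x+\theta y}=2$ for every $x\in S_Y$ and every non-empty relatively weakly open set $V\subseteq B_Y$. It is asked in \cite[Question~6.4]{LLMPR} whether such a space can have an unconditional basis (see also \cite[Question~5.2]{LP}). Unconditional constants $K<3/2$ were excluded in \cite{RR}. The idea behind Proposition~\ref{prop:lower}(a) removes this restriction.

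\begin{proposition}
No Banach space with the super ADP embeds isomorphically into a Banach space with an unconditional basis.
\end{proposition}

\begin{proof}
Suppose that $Y$ has the super ADP and embeds into a space $X$ with an unconditional basis $(e_n)$. After renorming $X$, we may assume that the embedding is isometric. Let $L$ be the weak$^*$ closure of the set of extreme points of $B_{Y^*}$. By Zorn's lemma, there is a minimal weak$^*$ compact set $\Phi\subseteq B_{X^*}$ whose set of restrictions to $Y$ is $L$. We claim that, for all non-empty relatively open sets $U\subseteq(\Phi,w^*)$ and $V\subseteq(B_Y,w)$,
\begin{equation}\label{eq:sadp}
\sup\{\abs{f(y)}\colon f\in U,\ y\in V\}=1 .
\end{equation}
By minimality, the restrictions of the elements of $\Phi\setminus U$ form a proper closed subset of $L$, which therefore misses an extreme point of $B_{Y^*}$. By Choquet's lemma, the weak$^*$ slices containing that point form a base of its neighbourhoods in $B_{Y^*}$. So there are $x\in S_Y$ and $\alpha>0$ such that every $g\in L$ with $g(x)>1-\alpha$ extends to an element of $U$. For $0<\eps<\alpha$, choose $y\in V$ and $\theta=\pm1$ with $\norm{x+\theta y}>2-\eps$. An extreme point $g$ of $B_{Y^*}$ norming $x+\theta y$ satisfies $g(x)>1-\alpha$ and $\abs{g(y)}>1-\eps$. This proves \eqref{eq:sadp}.

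For $J\subseteq\N$, write $\nu_J(f,y):=\sum_{n\in J}\abs{f(e_n)y(n)}$, and let
\[
m(U,N):=\sup\{\nu_{(N,\infty)}(f,y)\colon f\in U,\ y\in B_Y\}<\infty .
\]
Let $m$ be the infimum of these numbers over all $N$ and all non-empty open sets $U\subseteq\Phi$. Put $\eps:=1/6$, and fix $U$ and $N$ with $m(U,N)<m+\eps$. There are $y_1\in B_Y$, an interval $J_1=(N,N_1]$ and a non-empty open set $U_1\subseteq U$ such that $\nu_{J_1}(f,y_1)>m-\eps$ for all $f\in U_1$. Since $m(U_1,N_1)\geq m$, there are also $y_2\in B_Y$, an interval $J_2=(N_1,N_2]$ and $f_0\in U_1$ with $\nu_{J_2}(f_0,y_2)>m-\eps$. By the choice of $U$ and $N$, we have $\nu_{J_2}(f_0,y_1)<2\eps$ and $\nu_{J_1}(f_0,y_2)<2\eps$.

Choose $y_0=\lambda_1y_1+\lambda_2y_2$ with $\abs{\lambda_1}+\abs{\lambda_2}=1$ and $f_0(R_{N_2}y_0)=0$. The triangle inequality gives $\nu_{J_1\cup J_2}(f_0,y_0)>m-3\eps$. So, for all $(f,y)$ in some neighbourhood of $(f_0,y_0)$ in $U\times B_Y$, we have $\nu_{J_1\cup J_2}(f,y)>m-3\eps$ and $\abs{f(R_{N_2}y)}<\eps$. The first inequality forces $\nu_{(N_2,\infty)}(f,y)<4\eps$. Hence $\abs{f(y)}<5\eps$ on this neighbourhood, contradicting \eqref{eq:sadp}.
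\end{proof}

For a space whose unit ball is SCD, the alternative Daugavet property implies numerical index~1 \cite[Theorem~4.4]{AKMMS}. By Theorem~\ref{thm:points}, an unconditional basis guarantees in general only one SCD point in the unit ball, so our results do not decide the following.

\begin{question}
Does every space with an unconditional basis and the alternative Daugavet property have numerical index~1?
\end{question}

\end{document}
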